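\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\K}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ini}[1]{{}^{e\!}#1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Centralisers and cyclic vectors]{On symmetric invariants of centralisers\\ and cyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g_e$ be the centraliser of a nilpotent element in a reductive Lie algebra $\g$ of characteristic $0$. Panyushev, Premet and Yakimova gave a sufficient condition for $\cS(\g_e)^{\g_e}$ to be a polynomial algebra in $\rk\g$ variables, and showed that it always holds in types $\mathbf A$ and $\mathbf C$. We give a short proof of both results. In types $\mathbf A$ and $\mathbf C$ it comes down to two triangular evaluations of the determinant $\det(v,zv,\ldots,z^{n-1}v)$. No bracket in $\g_e$ is computed, no formula for the invariants is needed, and the equality $\ind\g_e=\rk\g$ is obtained along the way. We also give a short proof that in type $\mathbf A$ the generators form a regular sequence.
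\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent 0.1. The ground field $\K$ is algebraically closed of characteristic zero. Let $\g$ be a reductive Lie algebra of rank $l$ with adjoint group $G$. Fix a nilpotent element $e\in\g$, write $\g_e$ and $G_e$ for its centralisers, and put $r=\dim\g_e$. For a Lie algebra $\q$ and $\gamma\in\q^*$, let $\q^\gamma$ be the kernel of the form $\gamma([\,\cdot\,,\,\cdot\,])$. The least value of $\dim\q^\gamma$ is the {\it index} $\ind\q$, and $\q^*_{\rm sing}$ is the set where this value is exceeded.

Premet conjectured that $\cS(\g_e)^{\g_e}$ is a graded polynomial algebra in $l$ variables. This fails in type $\mathbf E_8$ \cite{Y2}, but Panyushev, Premet and Yakimova \cite{PPY} proved it in types $\mathbf A$ and $\mathbf C$ by means of a general criterion. The purpose of this note is to simplify the proof of the criterion and, above all, of its application to these two types.

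\smallskip

\noindent 0.2. We identify $\g^*$ with $\g$, and $\cS(\g)$ with $\K[\g]$, by a nondegenerate invariant symmetric form $(\,\cdot\,,\,\cdot\,)$; for matrix algebras we take the trace form. Thus the differential $d_xF$ of $F\in\cS(\g)$ at $x\in\g$ is an element of $\g$. For a nonzero $F\in\cS(\g)^G$, let $\ini F$ be the lowest nonzero homogeneous component of the polynomial $x\mapsto F(e+x)$. By Lemma~\ref{initial}, it lies in $\cS(\g_e)^{G_e}$ and is the element denoted by $\ini F$ in \cite{PPY}. A system $F_1,\ldots,F_l$ of homogeneous generators of $\cS(\g)^G$ is called {\it good} for $e$ if
\[
\deg\ini F_1+\cdots+\deg\ini F_l=(r+l)/2 .
\]
The criterion, which is the main theorem of \cite{PPY}, reads as follows.

\begin{thm}[{\cite[Theorem 0.3]{PPY}}]\label{general}
Let $F_1,\ldots,F_l$ be good for $e$. If $\ind\g_e=l$ and $(\g_e^*)_{\rm sing}$ has codimension $\ge2$, then $\ini F_1,\ldots,\ini F_l$ are algebraically independent and
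\[
\cS(\g_e)^{\g_e}=\cS(\g_e)^{G_e}=\K[\ini F_1,\ldots,\ini F_l].
\]
\end{thm}

Define functions $\Delta_j$ on $\gl_n$ by $\det(1+tz)=\sum_{j=0}^n\Delta_j(z)t^j$. Put $J=\{1,2,\ldots,n\}$ if $\g=\gl_n$, and $J=\{2,4,\ldots,n\}$ if $n$ is even and $\g=\spl_n\subset\gl_n$. In both cases the restrictions $F_j=\Delta_j|_\g$, $j\in J$, freely generate $\cS(\g)^G$. Let $\lambda_1\ge\cdots\ge\lambda_k$ be the sizes of the Jordan blocks of $e$, and set
\[
(m_1,\ldots,m_n)=(\underbrace{1,\ldots,1}_{\lambda_1},\underbrace{2,\ldots,2}_{\lambda_2},\ldots,\underbrace{k,\ldots,k}_{\lambda_k}).
\]
The next statement combines \cite[Theorems 3.4, 3.11, 4.2 and 4.4]{PPY} with Yakimova's computation of the index \cite{Y1}.

\begin{thm}\label{AC}
Let $\g$ be $\gl_n$ or $\spl_n$, and let $e\in\g$ be any nilpotent element. Then $\deg\ini F_j=m_j$ for $j\in J$, the system $(F_j)_{j\in J}$ is good for $e$, $\ind\g_e=l$, and $(\g_e^*)_{\rm sing}$ has codimension $\ge2$. Consequently, the $\ini F_j$ freely generate $\cS(\g_e)^{\g_e}=\cS(\g_e)^{G_e}$.
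\end{thm}

\begin{cl}\label{all}
If every simple ideal of $\g$ has type $\mathbf A$ or $\mathbf C$, then $\cS(\g_x)^{\g_x}$ is a graded polynomial algebra in $l$ variables for every $x\in\g$.
\end{cl}

\noindent 0.3. The proof of Theorem~\ref{general} in \cite{PPY} uses finite $W$-algebras, the geometry of Slodowy slices, and an analogue of a theorem of Skryabin \cite[Theorem 1.1]{PPY}. Molev and Yakimova \cite[\S1.2]{MY} replaced the first two ingredients by a degeneration of Kostant's identity, and kept the third. To reach Theorem~\ref{AC}, one then takes the index and a generic stabiliser from \cite{Y1}, finds further stabilisers from the structure constants of $\g_e$, and restricts the invariants to a Cartan subalgebra of $\g_e$ to get their degrees.

There are two other approaches. Brown and Brundan \cite{BB} treat type $\mathbf A$ by restricting explicit invariants to a slice, whose transversality they check in a basis of $\g_e^*$. Topley \cite{T}, working in positive characteristic, bounds the Jacobian locus of the same explicit invariants and deduces type $\mathbf C$ from type $\mathbf A$; he also needs the value of the index. For polynomiality without the codimension condition, which is not considered here, see \cite{CM}.

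\smallskip

\noindent 0.4. Our proof of Theorem~\ref{AC} takes place on the lines $z=e+sx$ in $\gl_n$ instead of in $\g_e^*$. Since $d_z\Delta_j$ is a polynomial of degree $j-1$ in $z$, the lowest term in $s$ of $\det(v,zv,\ldots,z^{n-1}v)$ detects the independence of the differentials $d_x(\ini F_j)$. This yields the degrees and the codimension bound at once (Lemma~\ref{cyclic}). Kostant's identity, used with no assumption on the index, then gives the stabilisers. Finally, Euler's formula takes the place of the Skryabin-type theorem.

Several ingredients are borrowed, although we prove all of them. Lemma~\ref{initial} is a version of \cite[Appendix]{PPY}, where the idea is attributed to Charbonnel. Proposition~\ref{kostant} follows \cite[\S1.2]{MY}, and the proof of identity \eqref{K} follows \cite{OR} and \cite[Theorem 1.2]{P}. The coefficients $\psi_i$ and the induction in Lemma~\ref{euler} occur in the proof of \cite[Theorem 1.1]{PPY}, which goes on to analyse a minimal polynomial. The count in Lemma~\ref{order} is close to one in the proof of \cite[Lemma 4.3]{PPY}. Our test matrices $\alpha,\beta$ are modelled on the linear functions of \cite{Y1} and \cite[Section 3]{PPY}. Testing differentials rather than stabilisers at such points is Topley's approach, and case (B) of Lemma~\ref{cyclic} is akin to the slice computation in \cite{BB}.

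Section~1 proves Theorem~\ref{general}, and Section~2 proves Theorem~\ref{AC} and its corollary. Section~3 is a supplement on the null-cone.

\smallskip

\noindent 0.5. We use only the following classical facts from Lie theory.
\begin{itemize}
\item[(F1)] The algebra $\cS(\g)^G$ is freely generated by $l$ homogeneous elements. They vanish on nilpotent elements and their degrees add up to $(\dim\g+l)/2$. One has $\dim\g_x=l$ for all $x$ outside a closed subset of codimension $\ge2$. See \cite{K}.
\item[(F2)] A nilpotent orbit in $\spl_n$ is determined by its partition, in which every odd part has even multiplicity. One has $\dim(\gl_n)_e=\sum_b(2b-1)\lambda_b$. For $e\in\spl_n$ one has $2\dim(\spl_n)_e=\dim(\gl_n)_e+k_{\rm odd}$, where $k_{\rm odd}$ is the number of odd parts. See \cite[Sections 1 and 3]{J}.
\end{itemize}

\section{Initial terms and their differentials}

\noindent 1.1. Call an open subset of a vector space {\it big} if its complement has codimension $\ge2$. Every regular function on a big open set is a polynomial.

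Let $\q$ be a finite-dimensional Lie algebra. For $\varphi\in\cS(\q)$, $y\in\q$ and $\gamma\in\q^*$ we have $(y\cdot\varphi)(\gamma)=\gamma([y,d_\gamma\varphi])$. Hence $d_\gamma\varphi\in\q^\gamma$ whenever $\varphi$ is invariant.

\begin{lm}\label{euler}
Let $\varphi_1,\ldots,\varphi_l\in\cS(\q)^\q$ be homogeneous. If $d_\gamma\varphi_1,\ldots,d_\gamma\varphi_l$ is a basis of $\q^\gamma$ for all $\gamma$ in a big open set $U\subset\q^*$, then the $\varphi_i$ freely generate $\cS(\q)^\q$.
\end{lm}

\begin{proof}
The $d\varphi_i$ are linearly independent over $\cS(\q)$, so the $\varphi_i$ are algebraically independent. Let $\varphi$ be a homogeneous invariant of degree $m>0$. On $U$ we can write
\[
d\varphi=\psi_1\,d\varphi_1+\cdots+\psi_l\,d\varphi_l .
\]
By Cramer's rule the $\psi_i$ are regular on $U$, so they are polynomials. Being unique, they are homogeneous of degrees $m-\deg\varphi_i<m$. Applying $y\in\q$ to this equality gives $\sum(y\cdot\psi_i)\,d\varphi_i=0$, so they are invariant. By induction on $m$ they lie in $\K[\varphi_1,\ldots,\varphi_l]$. So does $\varphi$, because Euler's formula gives $m\varphi=\sum(\deg\varphi_i)\,\psi_i\varphi_i$.
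\end{proof}

\noindent 1.2. The map $\g\to\g_e^*$, $x\mapsto(x,\,\cdot\,)|_{\g_e}$, is surjective with kernel $[\g,e]$. Thus $\cS(\g_e)$ consists of the polynomials on $\g$ that are invariant under translation by $[\g,e]$.

\begin{lm}\label{initial}
If $F\in\cS(\g)^G$ is nonzero, then $\ini F\in\cS(\g_e)^{G_e}$.
\end{lm}

\begin{proof}
The polynomial $x\mapsto F(e+x)$ is $G_e$-invariant, hence so is $\ini F$. For $x,y\in\g$ we have $(d_{e+x}F,[y,e]+[y,x])=0$. The component of degree $\deg\ini F-1$ in $x$ of this equality is $(d_x(\ini F),[y,e])=0$. So $\ini F$ is constant along $[\g,e]$.
\end{proof}

In particular, $\ini F$ has nonzero restriction to any complement of $[\g,e]$. It is therefore the initial term of $F$ on a Slodowy slice at $e$, which is the definition used in \cite{PPY}.

\smallskip

\noindent 1.3. The next result makes no assumption on $\ind\g_e$.

\begin{prop}\label{kostant}
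Let $F_1,\ldots,F_l$ be good for $e$, and let $\gamma\in\g_e^*$. The differentials $d_\gamma(\ini F_i)$ are linearly independent if and only if $\dim\g_e^\gamma\le l$. In that case they form a basis of $\g_e^\gamma$.
\end{prop}

\begin{proof}
For $z\in\g$ let $\omega_z$ be the $2$-form $(z,[\,\cdot\,,\,\cdot\,])$ on $\g$; its kernel is $\g_z$. Put $N=(\dim\g-l)/2$. Kostant's identity says that, for a suitable volume form $\vol$ on $\g$,
\begin{equation}\label{K}
\vol(d_zF_1,\ldots,d_zF_l,\,\cdot\,,\ldots,\,\cdot\,)=\omega_z^N\qquad(z\in\g).
\end{equation}
To see this, start with any volume form. If $\dim\g_z=l$, then $\omega_z^N$ is a nonzero form of top degree on $\g/\g_z$. As $d_zF_i\in\g_z$, the left side is also a form of top degree on $\g/\g_z$, say $c(z)\omega_z^N$. By (F1), the function $c$ is regular on a big open set, so it is a polynomial. It is constant because both sides have degree $N$ in $z$, and nonzero because the $F_i$ are algebraically independent. Rescaling $\vol$ gives \eqref{K}.

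Let $x\in\g$ represent $\gamma$, and substitute $z=e+sx$. Put $p=(r-l)/2$, so that $\omega_e$ has rank $2(N-p)$. As the system is good, $\sum(\deg\ini F_i-1)=p$. Comparing the coefficients of $s^p$ in \eqref{K}, we get
\[
\vol\big(d_\gamma(\ini F_1),\ldots,d_\gamma(\ini F_l),\,\cdot\,,\ldots,\,\cdot\,\big)=\binom Np\,\omega_e^{N-p}\wedge\omega_x^p .
\]
Here $\omega_e^{N-p}$ is a nonzero form of top degree on $\g/\g_e$. So the right side is nonzero if and only if $(\omega_x|_{\g_e})^p\ne0$. Since $\omega_x|_{\g_e}$ has kernel $\g_e^\gamma$, this means that $\dim\g_e^\gamma\le r-2p=l$. The last assertion holds because $d_\gamma(\ini F_i)\in\g_e^\gamma$.
\end{proof}

\noindent 1.4. {\it Proof of Theorem~\ref{general}.} By hypothesis, $\dim\g_e^\gamma=l$ on a big open set. By Proposition~\ref{kostant} and Lemma~\ref{euler}, the $\ini F_i$ freely generate $\cS(\g_e)^{\g_e}$. They lie in the subalgebra $\cS(\g_e)^{G_e}$ by Lemma~\ref{initial}, so the two algebras coincide. \qed

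\section{Cyclic vectors in types A and C}

\noindent 2.1. Let $e\in\gl_n$, and let $\K^n=V_1\oplus\cdots\oplus V_k$ be a decomposition into Jordan blocks, where $V_b$ has the basis
\[
u_b,\ eu_b,\ \ldots,\ e^{\lambda_b-1}u_b=:w_b .
\]
Listing these bases one after another gives a basis $v_1,\ldots,v_n$ with $v_j\in V_{m_j}$. All matrices are written in this basis.

\begin{lm}\label{order}
We have $\Delta_j(e+sx)=s^{m_j}\delta_j(x)+O(s^{m_j+1})$, where $\delta_j$ is a form of degree $m_j$ on $\gl_n$ (a priori possibly zero).
\end{lm}

\begin{proof}
The function $\Delta_j$ is the sum of the principal minors of order $j$. A set of $j$ basis vectors meets at least $m_j$ blocks, because $\lambda_1+\cdots+\lambda_{m_j-1}<j$. Its first member in each of these blocks gives a zero row of the corresponding principal submatrix of $e$. So at least $m_j$ rows of the same submatrix of $e+sx$ are divisible by $s$.
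\end{proof}

\noindent 2.2. Let $T_{c,b}$ be the matrix unit that sends $w_b$ to $u_c$. It is upper triangular if $c\le b$. The units $T_{b+1,b}$ occupy exactly those places on the subdiagonal where $e$ has a zero. We consider matrices of two shapes:
\begin{itemize}
\item[(A)] $\sum_{b=1}^k a_bT_{b,b}$, with $a_1,\ldots,a_k$ nonzero and pairwise distinct;
\item[(B)] $\sum_{b=1}^{k-1}a_bT_{b+1,b}+y$, with $a_1,\ldots,a_{k-1}$ nonzero and $y$ upper triangular.
\end{itemize}

\begin{lm}\label{cyclic}
If $x$ has shape {\rm(A)} or {\rm(B)}, then $d_x\delta_1,\ldots,d_x\delta_n$ are linearly independent.
\end{lm}

\begin{proof}
The differential of $z\mapsto\det(1+tz)$ is $t\det(1+tz)(1+tz)^{-1}$. Hence
\begin{equation}\label{grad}
d_z\Delta_j=\sum_{i=0}^{j-1}(-1)^i\Delta_{j-1-i}(z)\,z^i ,
\end{equation}
a polynomial in $z$ with leading term $\pm z^{j-1}$. Put $z=e+sx$ and
\[
p=\sum_j(m_j-1)=\sum_c(c-1)\lambda_c .
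\]
By Lemma~\ref{order}, $d_z\Delta_j=s^{m_j-1}d_x\delta_j+O(s^{m_j})$. Therefore, for any $v\in\K^n$,
\begin{align*}
D(v):=\det(v,zv,\ldots,z^{n-1}v)&=\pm\det\big((d_z\Delta_1)v,\ldots,(d_z\Delta_n)v\big)\\
&=\pm s^p\det\big((d_x\delta_1)v,\ldots,(d_x\delta_n)v\big)+O(s^{p+1}).
\end{align*}
It suffices to find $v$ such that $D(v)$ has order exactly $p$ at $s=0$.

\smallskip

\noindent (A) Take $v=u_1+\cdots+u_k$. The matrix $z$ preserves each $V_c$, we have $z^iu_c=e^iu_c$ for $i<\lambda_c$, and $z^{\lambda_c}=sa_c$ on $V_c$. Put $h_c=\prod_{b<c}(z^{\lambda_b}-sa_b)$. The products $h_cz^i$, with $1\le c\le k$ and $0\le i<\lambda_c$, are monic polynomials in $z$ of degrees $0,\ldots,n-1$. So $D(v)$ is the determinant of the vectors $h_cz^iv$. Such a vector has component zero in $V_1,\ldots,V_{c-1}$ and component $h_ce^iu_c$ in $V_c$. The determinant is thus block triangular, and
\[
D(v)=\prod_c\det(h_c|_{V_c})=\prod_{b<c}s^{\lambda_c}\det\big((a_cz^{\lambda_b-\lambda_c}-a_b)|_{V_c}\big).
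\]
At $s=0$ the operator $a_cz^{\lambda_b-\lambda_c}-a_b$ has the single eigenvalue $-a_b$ or $a_c-a_b$, which is nonzero. Hence $D(v)$ has order $p$.

\smallskip

\noindent (B) Take $v=v_1$. The entries of $z$ below the subdiagonal vanish, so
\[
z^{j-1}v_1\equiv z_{2,1}z_{3,2}\cdots z_{j,j-1}\,v_j \pmod{v_1,\ldots,v_{j-1}} .
\]
Exactly $m_j-1$ of these factors are of the form $sa_b$, and the others equal $1$. So the determinant $D(v)$ is triangular and has order $p$.
\end{proof}

\noindent 2.3. Now let $\g$ be $\gl_n$ or $\spl_n$, and let $e\in\g$.

\begin{lm}\label{data}
The following statements hold, the last one for a suitable Jordan basis.
\begin{itemize}
\item[(i)] If $x\in\g$ and $j\in J$, then $d_x\delta_j$ lies in $\g$, and so equals $d_x(\delta_j|_\g)$.
\item[(ii)] $\sum_{j\in J}m_j=(r+l)/2$.
\item[(iii)] The algebra $\g$ contains a matrix $\alpha$ of shape {\rm(A)} and a matrix $\beta$ of shape {\rm(B)}.
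\end{itemize}
\end{lm}

\begin{proof}
For $\gl_n$, parts (i) and (iii) are trivial, and (ii) follows from (F2) since $\sum_jm_j=\sum_bb\lambda_b$. Let $\g=\spl_n$. By (F2), there is an involution $b\mapsto b'$ of $\{1,\ldots,k\}$ with $\lambda_{b'}=\lambda_b$, such that $b'=b$ for $\lambda_b$ even and $b'=b\pm1$ for $\lambda_b$ odd.

\smallskip

\noindent (i) The $\Delta_i$ with $i$ odd vanish on $\g$. So for $z\in\g$ and $j$ even, \eqref{grad} involves only odd powers of $z$, and these lie in $\g$. Put $z=e+sx$ and take the coefficient of $s^{m_j-1}$.

\smallskip

\noindent (ii) The difference $m_{2i}-m_{2i-1}$ is $1$ if $2i-1$ is one of the sums $\lambda_1+\cdots+\lambda_b$, and $0$ otherwise. Such a sum is odd exactly when $b'=b+1$, that is, for $k_{\rm odd}/2$ values of $b$. By (F2),
\[
2\sum_{j\in J}m_j=\sum_{j=1}^nm_j+\frac{k_{\rm odd}}2=\frac{\dim(\gl_n)_e+n+k_{\rm odd}}2=r+l .
\]

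\noindent (iii) Put $\varepsilon_b=1$ if $b\le b'$ and $\varepsilon_b=-1$ otherwise. Define a bilinear form by
\[
\langle e^iu_b,\,e^{\lambda_b-1-i}u_{b'}\rangle=(-1)^i\varepsilon_b\qquad(0\le i<\lambda_b),
\]
all other pairs of basis vectors being orthogonal. This form is symplectic and $e$ is skew with respect to it, so by (F2) we may assume that it defines $\g$. For any vectors $u,\tilde u$, the map $v\mapsto\langle u,v\rangle\tilde u+\langle\tilde u,v\rangle u$ belongs to $\g$. Taking $u=\varepsilon_{b'}u_{b'}$ and $\tilde u=u_c$, we obtain
\[
S_{c,b}:=T_{c,b}+\varepsilon_{b'}\varepsilon_c\,T_{b',c'}\in\g .
\]
We have $S_{b,b}=2T_{b,b}$ if $b'=b$, and $S_{b,b}=T_{b,b}-T_{b',b'}$ otherwise. So a general linear combination $\alpha$ of the $S_{b,b}$ has shape (A). If $b'=b+1$, then $S_{b+1,b}=2T_{b+1,b}$. Otherwise $b'\le b<(b+1)'$, and $S_{b+1,b}-T_{b+1,b}$ is upper triangular. So $\beta=\sum_{b<k}S_{b+1,b}$ has shape (B).
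\end{proof}

\noindent 2.4. {\it Proof of Theorem~\ref{AC}.} Let $Z\subset\g$ be the set where the differentials of the $\delta_j|_\g$, $j\in J$, are linearly dependent. It is closed and stable under $\K^\times$. For $(\mu,\nu)\ne(0,0)$, the matrix $\mu\alpha+\nu\beta$ has shape (B) if $\nu\ne0$ and shape (A) if $\nu=0$. By Lemmas~\ref{cyclic} and~\ref{data}(i), it does not lie in $Z$. But every homogeneous polynomial of positive degree vanishes at one of these matrices. Hence $Z$ has codimension $\ge2$.

In particular $\delta_j|_\g\ne0$, so $\ini F_j=\delta_j|_\g$ has degree $m_j$, and the system is good by Lemma~\ref{data}(ii). Let $\gamma\in\g_e^*$ be the image of $x\in\g$. Proposition~\ref{kostant} shows that $\dim\g_e^\gamma=l$ if $x\notin Z$, and $\dim\g_e^\gamma>l$ if $x\in Z$. Thus $\ind\g_e=l$, and $Z$ is the preimage of $(\g_e^*)_{\rm sing}$, which therefore has codimension $\ge2$. Now Theorem~\ref{general} applies. \qed

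\smallskip

\noindent 2.5. {\it Proof of Corollary~\ref{all}.} If $x=x_s+x_n$ is the Jordan decomposition, then $\g_x$ is the centraliser of $x_n$ in $\g_{x_s}$. The latter is reductive of rank $l$, with simple ideals of type $\mathbf A$ or $\mathbf C$. Passing to symmetric invariants turns direct sums into tensor products, so it is enough to treat nilpotent elements of $\spl_n$ and $\mathfrak{sl}_n$. The first case is in Theorem~\ref{AC}. In the second, $(\gl_n)_e=(\mathfrak{sl}_n)_e\oplus\K\,{\rm id}$ and $\ini F_1={\rm id}$. So the invariant algebra is $\K[\ini F_1,\ldots,\ini F_n]/(\ini F_1)$. \qed

\section{A transversal to the null-cone in type A}

\noindent 3.1. Working with the lines $e+sx$ also shortens the proof of the following result. The antidiagonal arrangement below comes from \cite[Section 5]{PPY}. Shifting the variable $t$ replaces the study of coefficients and irreducible components made there.

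\begin{thm}[{\cite[Theorem 5.4]{PPY}}]
For $\g=\gl_n$, the common zero set $\mathcal N(e)\subset\g_e^*$ of $\ini F_1,\ldots,\ini F_n$ has pure codimension $n$. Equivalently, these elements form a regular sequence in $\cS(\g_e)$.
\end{thm}

\begin{proof}
Let $X$ be a $k\times k$ matrix over $\K[t]$ with $\deg X_{b,c}<\lambda_b$. Let $x\in\g$ send each $w_c$ to $\sum_bX_{b,c}(e)u_b$ and kill the other basis vectors. Then
\begin{equation}\label{char}
\det(t-e-sx)=\pm\det\big({\rm diag}(t^{\lambda_1},\ldots,t^{\lambda_k})-sX\big).
\end{equation}
Indeed, in $t-e-sx$ add $t^i$ times the row of $e^iu_b$ to the row of $u_b$, for all $b$ and $0<i<\lambda_b$. The rows of the $u_b$ now vanish outside the columns of the $w_c$, where they form the matrix on the right. The complementary minor is triangular with diagonal entries $-1$.

Consider the $n$-dimensional space of tuples $y=(y_1,\ldots,y_k)$ of polynomials with $\deg y_b<\lambda_b$. Put $y_b=0$ for $b>k$, and take
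\[
X_{b,c}(t)=y_{b+c-1}(t+b).
\]
Suppose $y\ne0$, and let $m$ be the largest index with $y_m\ne0$. Then $X_{b,c}=0$ for $b+c>m+1$, so the coefficient of $s^m$ in \eqref{char} is
\[
\pm\,t^{\lambda_{m+1}+\cdots+\lambda_k}\,Y(t),\qquad Y(t)=y_m(t+1)\,y_m(t+2)\cdots y_m(t+m).
\]
If $m_j=m$, then $\pm\ini F_j(x)$ is the coefficient of $s^mt^{n-j}$ in \eqref{char}. Up to sign, these values are therefore the coefficients of $1,t,\ldots,t^{\lambda_m-1}$ in $Y$. They are not all zero: the order of $Y$ at $0$ is the number of roots of $y_m$ in $\{1,\ldots,m\}$, counted with multiplicity, and this is less than $\lambda_m$.

Thus the linear map $y\mapsto(x,\,\cdot\,)|_{\g_e}$ is injective, and its $n$-dimensional image meets the cone $\mathcal N(e)$ only at $0$. So every component of $\mathcal N(e)$ has codimension at least $n$, and hence exactly $n$.
\end{proof}

\end{document}
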